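\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{qu1}{Question 1}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\pfr}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\supht}{supht}
\DeclareMathOperator{\Tor}{Tor}

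\begin{document}

\title{A non-affine threefold of superheight one over finite fields, and regular sequences of content zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a smooth quasi-affine threefold over $\ZZ$, the complement of an ideal of superheight one, which is not affine over any field. Hence superheight does not detect affineness over finite fields, already in the smallest possible dimension. The same threefold carries a regular sequence of length two whose local cohomology has content zero in the sense of Hochster--Huneke. We deduce that every equicharacteristic local ring of dimension at least two has a big Cohen--Macaulay algebra which is not robust.
\end{abstract}

\section*{Introduction}

Let $I$ be an ideal of a Noetherian ring $R$, and let $U=\Spec(R)\setminus V(I)$. If $U$ is affine, then the components of $V(I)$ have codimension at most one. Since affineness is preserved by base change, the same is true of $V(IB)$ for every Noetherian $R$-algebra $B$. One says that $I$ has \emph{superheight} at most one. It is a classical problem to decide when this necessary condition is sufficient. We recall what is known when $R$ is a domain of finite type over a field. The condition is sufficient in the following cases:
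\begin{enumerate}[(1)]
\item $\dim(R)\leq 2$, by a theorem of Nagata (\cite{Nagata}).
\item The algebra $H^0(U,\Ocal_U)$ is finitely generated, by results of Neeman (\cite{Neeman}) and Brenner (\cite{Brenner-superheight}).
\end{enumerate}
It is not sufficient in general. Counterexamples over $\CC$ are given in \cite{Neeman} and \cite[\S 6]{Brenner-superheight}. Brenner showed in \cite{Brenner-bundles} that the problem is closely related to tight closure: for forcing algebras over a two-dimensional ring, tight closure is governed by affineness, and plus closure by superheight. In this way, the theorem of Brenner--Monsky (\cite{Brenner-Monsky}) yields a counterexample over $\overline{\FF}_2(t)$.

These constructions use line bundles of degree zero and infinite order, cohomology classes which survive all finite covers, or strongly semistable bundles of degree zero whose Frobenius pullbacks never repeat. They require characteristic zero or a transcendental parameter. Over a finite field, Brenner proved on the contrary that tight closure and plus closure agree for homogeneous primary ideals in two-dimensional standard graded domains (\cite{Brenner-plus}). To our knowledge, the following case of the problem has remained open in the literature.

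\begin{qu1}
Let $R$ be of finite type over $\FF_p$ or $\overline{\FF}_p$, and let $I\subset R$ be an ideal of superheight one. Is $\Spec(R)\setminus V(I)$ affine?
\end{qu1}

We show that the answer is negative for every $p$, by means of a single example. Let $R$ be the quotient of $\ZZ[x_1,x_2,x_3,y_1,y_2,y_3]$ by the relations
\[
x_1y_1=x_3^6+x_2^5,\qquad x_2y_2=x_1^6+x_3^5,\qquad x_3y_3=x_2^6+x_1^5 .
\]
Put $I=(x_1,x_2)$ and $X=\Spec(R)\setminus V(I)$.

\begin{thm1}[Lemma \ref{lem-charts}, Proposition \ref{prop-supht}, Theorem \ref{thm-main}] \
\begin{enumerate}[(a)]
\item $X$ is smooth over $\ZZ$, and its geometric fibers are rational threefolds.
\item For every Noetherian $R$-algebra $B$, all minimal primes of $IB$ have height at most one.
\item For every field $k$, one has $H^2_I(R\otimes k)\neq 0$. In particular, $X_k$ is not affine.
\end{enumerate}
\end{thm1}

By (1), the dimension cannot be lowered. Taking products, we also obtain over every finite field ideals of superheight one and of arbitrarily large cohomological dimension (Corollary \ref{cor-cd}).

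\bigskip

Our second result concerns the content of local cohomology, introduced by Hochster--Huneke in \cite{HH-content}. For elements $f_1,\dots,f_d$ of a ring $B$, the module $B/(f_1^{t_1},\dots,f_d^{t_d})$ has a filtration with $t_1\cdots t_d$ factors which are quotients of $B/(f_1,\dots,f_d)$. One calls $f_1,\dots,f_d$ a \emph{Q-sequence} if there is never a shorter filtration of this kind. The \emph{content} is a number in $[0,1]$ which compares the shortest length with $t_1\cdots t_d$ asymptotically. An algebra over a local ring is \emph{robust} if all systems of parameters become Q-sequences in it. Hochster--Zhang used robust algebras to characterize tight closure in complete local domains of characteristic $p$, and they gave examples of nonzero top local cohomology modules of content zero (\cite{Hochster-Zhang}).

In a Noetherian ring, a regular sequence is a Q-sequence, as one sees by counting lengths. One might therefore expect big Cohen--Macaulay algebras to be robust. This is not the case.

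\begin{thm2}[Theorems \ref{thm-content}, \ref{thm-robust}] \
\begin{enumerate}[(a)]
\item Let $k$ be a field. The ring $A=H^0(X_k,\Ocal)$ is a factorial domain which is faithfully flat over $k[x_1,x_2]$. The regular sequence $x_1,x_2$ of $A$ has content zero.
\item Every Noetherian local ring of dimension at least two which contains a field has a faithfully flat algebra, and a big Cohen--Macaulay algebra, which are not robust.
\end{enumerate}
\end{thm2}

Let us explain the mechanism. If $x_1,x_2$ were parameters in a two-dimensional local $R$-algebra, each relation would force two of the three pairwise intersection multiplicities of $x_1,x_2,x_3$ to be in the ratio $6:5$. These ratios are inconsistent around the cycle, which proves Theorem 1(b). The main point is to show that the relations nevertheless do not force $(x_1,x_2)$ to be the unit ideal of $A$. The variety $X_k$ is the union of a torus and three divisors. Regularity along these divisors confines the exponents of global functions to an explicit cone:

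\begin{thm3}[Theorem \ref{thm-cone}]
Let $f\in H^0(X_k,\Ocal)$, written as a Laurent polynomial in $x_1,x_2,x_3$. Every nonconstant monomial $x_1^{u_1}x_2^{u_2}x_3^{u_3}$ of $f$ satisfies
\[
2u_1+u_2+u_3>0,\qquad u_1+2u_2+u_3>0,\qquad u_1+u_2+2u_3>0 .
\]
\end{thm3}

The equations of $X$ are exchange relations, and $A$ is an upper bound in the sense of Berenstein--Fomin--Zelevinsky (\cite{BFZ}), for an exchange matrix which is sign-skew-symmetric but not skew-symmetrizable. Cyclic matrices of rank three with this property already appear in \cite[\S 4]{FZ}. The closest earlier examples are skew-symmetric. They are Speyer's infinitely generated upper cluster algebra (\cite{Speyer}, see also \cite{GHK}), and the Markov cluster algebra, where a grading shows that the cluster variables generate a proper ideal (\cite{BFZ, Muller}). In our case the relations admit no such grading, and Theorem 3 takes its place.

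\section{Superheight and content}

In this section, we recall the definitions and collect the standard facts that we need.

\subsection{Notation}

Rings are commutative and unital. They are not assumed Noetherian unless this is stated. The letter $k$ denotes an arbitrary field, and a subscript $k$ denotes base change from $\ZZ$ to $k$.
\begin{itemize}
\item For an ideal $I\subset R$, we write $D(I)=\Spec(R)\setminus V(I)$. If $R$ is Noetherian and $n\geq 1$, then $H^{n+1}_I(R)=H^n(D(I),\Ocal)$.
\item A regular sequence is required to generate a proper ideal.
\item A big Cohen--Macaulay algebra over a Noetherian local ring $S$ is an $S$-algebra in which every system of parameters of $S$ is a regular sequence. Such algebras exist if $S$ contains a field (\cite{HH-bigCM, HH-applications}).
\end{itemize}

\subsection{Superheight}

\begin{definition}
Let $I$ be an ideal of a Noetherian ring $R$. The superheight $\supht(I)$ is the supremum of the heights of the minimal primes of $IB$, where $B$ runs over all Noetherian $R$-algebras.
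\end{definition}

Clearly $\supht(IB)\leq \supht(I)$ for any Noetherian $R$-algebra $B$. The next lemma gives the geometric meaning of superheight one (see also \cite{Brenner-superheight}).

\begin{lemma}\label{lem-geom}
Assume that $\supht(I)\leq 1$.
\begin{enumerate}[(1)]
\item Let $Z$ be a normal Noetherian scheme and $Z^\circ\subset Z$ an open subset whose complement has codimension at least two. Every morphism $Z^\circ\to D(I)$ extends to a morphism $Z\to D(I)$.
\item If $R$ is of finite type over a field, every closed subscheme $Y\subset D(I)$ of dimension at most two is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $H^0(Z^\circ,\Ocal)=H^0(Z,\Ocal)$, the morphism extends to $Z\to\Spec(R)$. The preimage of $V(I)$ is disjoint from $Z^\circ$ and its components have codimension at most one. Hence it is empty.

(2) We use two classical theorems. By Nagata, the complement of a closed subset of pure codimension one in a normal affine variety of dimension at most two is affine (\cite{Nagata}). By Chevalley, a separated Noetherian scheme with a finite surjection from an affine scheme is affine (\cite[Exercise III.4.2]{Hartshorne}). Let $Y'$ be the normalization of the reduced closure of $Y$ in $\Spec(R)$. The preimage of $V(I)$ in $Y'$ is empty or of pure codimension one. Its complement is therefore affine, and it is finite and surjective over $Y$.
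\end{proof}

For a system of parameters $f,g$ of a two-dimensional Noetherian local ring, let $e(f,g)$ be the Hilbert--Samuel multiplicity of the ideal $(f,g)$. It is a positive integer. For $m,n\geq 1$, one has (\cite[\S 11.2]{Huneke-Swanson})
\begin{equation}\label{eq-mult}
e(f^m,g^n)=mn\, e(f,g).
\end{equation}

\subsection{Quasilength}

We follow \cite{HH-content}. Let $J$ be a finitely generated ideal of a ring $B$, and let $M$ be a finitely generated $B$-module killed by a power of $J$. The \emph{quasilength} $L_J(M)$ is the least number of factors in a finite filtration of $M$ whose factors are quotients of $B/J$.

\begin{lemma}\label{lem-ql} For such modules, the following hold.
\begin{enumerate}[(1)]
\item If $M''$ is a quotient of $M$, then $L_J(M'')\leq L_J(M)$.
\item If $M'\to M\to M''\to 0$ is exact, then $L_J(M)\leq L_J(M')+L_J(M'')$.
\item For any $B$-algebra $B'$, one has $L_{JB'}(B'\otimes_B M)\leq L_J(M)$.
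\item If $I\subset J$ is a finitely generated ideal, then $L_I(M)\leq L_J(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
One has $L_J(M)\leq n$ if and only if $M$ has generators $m_1,\dots,m_n$ such that $Jm_i\subset \sum_{j<i}Bm_j$ for all $i$. Each assertion follows at once from this description.
\end{proof}

\begin{definition}
Let $f_1,\dots,f_d\in B$ and $J=(f_1,\dots,f_d)$. For positive integers $t_1,\dots,t_d$, consider the ratio
\begin{equation}\label{eq-ratio}
\frac{L_J\bigl(B/(f_1^{t_1},\dots,f_d^{t_d})\bigr)}{t_1\cdots t_d}\ \in [0,1].
\end{equation}
The content of $f_1,\dots,f_d$ is the lower limit of \eqref{eq-ratio} as all $t_i$ tend to infinity. The sequence is a Q-sequence if \eqref{eq-ratio} is always equal to $1$. An algebra $B$ over a Noetherian local ring $S$ is robust if every system of parameters of $S$ is a Q-sequence in $B$.
\end{definition}

\begin{rmk}
Suppose that $B$ is Noetherian and that $f_1,\dots,f_d$ is a regular sequence. After localizing at a minimal prime of $J$, the length of $B/(f_1^{t_1},\dots,f_d^{t_d})$ is $t_1\cdots t_d$ times the length of $B/J$. Hence $f_1,\dots,f_d$ is a Q-sequence.
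\end{rmk}

\section{A non-affine threefold}

\subsection{Set-up}

We work with a family of exponents, of which $(a,b)=(6,5)$ is the smallest member.

\begin{assumption}\label{assume}
The integers $a,b$ are coprime and satisfy $5\leq b<a\leq 2b-4$.
\end{assumption}

Indices are taken modulo $3$. Let $R$ be the quotient of $\ZZ[x_1,x_2,x_3,y_1,y_2,y_3]$ by the relations
\begin{equation}\label{eq-rel}
x_iy_i=x_{i-1}^a+x_{i+1}^b \qquad (i=1,2,3).
\end{equation}
Put $I=(x_1,x_2)$ and $J=(x_1,x_2,x_3)$. Since $x_{i-1}^a\in (x_i,x_{i+1})$, each of the three ideals $(x_i,x_{i+1})$ has the same radical as $J$. Define
\[
X=D(I)=D(J),\qquad X_i=D(x_{i-1}x_{i+1}),\qquad T=D(x_1x_2x_3).
\]
At any point of $X$, at most one of the $x_i$ vanishes. Thus $X=X_1\cup X_2\cup X_3$, and $X_i\cap X_j=T$ for $i\neq j$. On $X_i$, two of the relations \eqref{eq-rel} can be solved for $y_{i-1}$ and $y_{i+1}$. We obtain
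\begin{equation}\label{eq-chart}
X_i=\Spec\ \ZZ[x_{i-1}^{\pm1},x_{i+1}^{\pm1}][x_i,y_i]\big/\bigl(x_iy_i-x_{i-1}^a-x_{i+1}^b\bigr).
\end{equation}
Similarly, $T$ is the torus $\Spec \ZZ[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$.

\begin{lemma}\label{lem-charts}
The scheme $X$ is smooth over $\ZZ$. For every field $k$, the scheme $X_k$ is integral and contains $T_k$ as a dense open subset. Each $x_i$ cuts out an integral divisor of $X_k$.
\end{lemma}

\begin{proof}
Up to units, the derivatives of the equation in \eqref{eq-chart} with respect to $x_{i-1}$ and $x_{i+1}$ are $a$ and $b$. These are coprime, so $X_i$ is smooth. The coordinate ring of $X_{i,k}$ is free over $k[x_{i-1}^{\pm1},x_{i+1}^{\pm1}]$, with basis $\{x_i^n\}_{n\geq 0}\cup\{y_i^m\}_{m\geq 1}$. Hence it embeds in the coordinate ring of $T_k$, which shows that $X_k$ is integral. Finally, the subscheme $x_i=0$ lies in $X_{i,k}$. It is the product of an affine line with the curve $x_{i-1}^ax_{i+1}^{-b}=-1$ in a two-dimensional torus. This curve is integral because the vector $(a,-b)$ is primitive.
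\end{proof}

\subsection{The superheight of $I$}

\begin{proposition}\label{prop-supht}
One has $\supht(I)\leq 1$.
\end{proposition}

\begin{proof}
Suppose that $B$ is a Noetherian $R$-algebra and that $\pfr$ is a minimal prime of $IB$ of height at least two. By Krull's height theorem, $B_\pfr$ has dimension two. Each pair $x_i,x_{i+1}$ is then a system of parameters of $B_\pfr$. By \eqref{eq-rel}, we have an equality of ideals
\[
(x_{i-1}^a,x_i)=(x_i,x_{i+1}^b).
\]
Hence \eqref{eq-mult} gives $a\, e(x_{i-1},x_i)=b\, e(x_i,x_{i+1})$ for $i=1,2,3$. Multiplying these three equalities of positive integers yields $a^3=b^3$, a contradiction.
\end{proof}

\subsection{The cone of exponents}\label{sec-cone}

Fix a field $k$ and put $A=H^0(X_k,\Ocal)$. By Lemma \ref{lem-charts}, restriction to $T_k$ identifies $A$ with a subring of $k[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}]$. For $f=\sum_u c_ux^u$, let $\Supp(f)\subset\ZZ^3$ be the finite set of $u$ such that $c_u\neq 0$. For $u=(u_1,u_2,u_3)\in\ZZ^3$, write
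\[
\deg(u)=u_1+u_2+u_3,\qquad m(u)=-\min(u_1,u_2,u_3).
\]

\begin{theorem}\label{thm-cone}
Let $f\in A$. Every nonzero $u\in\Supp(f)$ satisfies $\deg(u)>m(u)$.
\end{theorem}

It suffices to prove the following lemma, which we do in \S\ref{sec-proof-cone}.

\begin{lemma}\label{lem-step}
Let $f\in A$, and let $u\in\Supp(f)$ be a nonzero element with $\deg(u)\leq m(u)$. Then there exists a nonzero $v\in\Supp(f)$ with $\deg(v)\leq m(v)$ and $m(v)>m(u)$.
\end{lemma}

Indeed, if Theorem \ref{thm-cone} failed for $f$, repeated use of Lemma \ref{lem-step} would produce infinitely many elements of $\Supp(f)$.

\begin{corollary}\label{cor-proper}
The map $\varepsilon\colon A\to k$ sending a Laurent polynomial to its constant term is a ring homomorphism. In particular, $(x_1,x_2,x_3)A\neq A$.
\end{corollary}

\begin{proof}
Let $u\neq 0$ lie in the support of an element of $A$. If $m(u)\geq 0$, then $\deg(u)>0$ by Theorem \ref{thm-cone}. If $m(u)<0$, then all $u_i$ are positive, and again $\deg(u)>0$. Thus every element of $A$ is the sum of a constant and of monomials of positive degree, so $\varepsilon$ is multiplicative. Its kernel contains $x_1,x_2,x_3$.
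\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm-main}
Let $k$ be any field. Then $H^2_I(R_k)=H^1(X_k,\Ocal)$ is nonzero, so $X_k$ is not affine. Moreover, there is a normal three-dimensional domain $R'$, finite over $R_k$, such that $IR'$ has superheight one and $D(IR')=X_k$.
\end{theorem}

\begin{proof}
The functions $x_1,x_2$ have no common zero on $X_k$. Hence the Koszul complex
\[
0\longrightarrow\Ocal\longrightarrow\Ocal^{2}\xrightarrow{\ (x_1,x_2)\ }\Ocal\longrightarrow 0
\]
is exact on $X_k$, and it gives an injection $A/(x_1,x_2)A\to H^1(X_k,\Ocal)$. The source is nonzero by Corollary \ref{cor-proper}.

Let $R'$ be the normalization of the image of $R_k$ in $A$. Since $X_k$ is smooth and integral, we have $R'\subset A$ and $D(IR')=X_k$. The ideal $IR'$ is nonzero and proper, so its superheight is at least one. It is at most one by Proposition \ref{prop-supht}.
\end{proof}

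This answers Question 1. By Lemma \ref{lem-geom}, all curves and surfaces which are closed in $X_k$ are affine, and morphisms from normal schemes to $X_k$ extend across subsets of codimension two.

\begin{corollary}\label{cor-cd}
For every $n\geq 1$, there is a finitely generated $\ZZ$-algebra $R_n$ and an ideal $I_n\subset R_n$ of superheight one such that $H^{n+1}_{I_n}(R_n\otimes k)\neq 0$ for every field $k$.
\end{corollary}

\begin{proof}
Let $R_n=R^{\otimes n}$, and let $I_n$ be the product of the $n$ ideals $I^{(j)}$ generated by the copies of $I$. If $B$ is a Noetherian $R_n$-algebra, a minimal prime of $I_nB$ is a minimal prime of some $I^{(j)}B$, so it has height at most one. Height one is attained for the diagonal map $R_n\to R'$. Finally $D(I_n)=X^n$, and $H^n(X_k^n,\Ocal)$ contains $H^1(X_k,\Ocal)^{\otimes n}$ by the K\"unneth formula.
\end{proof}

\begin{rmk}
Restrictions on $(a,b)$ are needed for both halves of the argument.
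\begin{enumerate}[(1)]
\item If $a=b$, then $y_i\mapsto -x_i^{a-1}$ defines a map from $R$ to $k[x_1,x_2,x_3]/(x_1^a+x_2^a+x_3^a)$. Hence $I$ has superheight two.
\item If $a>b^2$, then $X_k$ is affine. Indeed, on the subscheme $x_3=0$ of $X_k$ we have $y_1=x_2^b/x_1$ and $x_1^b=-x_2^a$. Hence $1+y_1^bx_2^{a-b^2}$ is divisible by $x_3$ in $A$, so $(x_2,x_3)A=A$. Since $D(x_2)$ and $D(x_3)$ are affine, so is $X_k$.
\end{enumerate}
We have not determined the exact set of pairs $(a,b)$ for which $X_k$ is affine.
\end{rmk}

\section{Regular sequences of content zero}

We keep Assumption \ref{assume} and the notation $A=H^0(X_k,\Ocal)$.

\subsection{The ring of global functions}

\begin{proposition}\label{prop-flat}
The ring $A$ is a factorial domain. It is faithfully flat over $P=k[x_1,x_2]$.
\end{proposition}

\begin{proof}
The class group of $T_k$ is trivial, and $X_k\setminus T_k$ is the union of three principal prime divisors (Lemma \ref{lem-charts}). Hence every prime divisor of $X_k$ is the divisor of a function $g\in A$. The ideal $gA$ consists of the functions vanishing on that divisor, so it is prime. Comparing divisors, every nonzero element of $A$ is a unit times a product of such elements. Thus $A$ is factorial.

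Consider $\pi=(x_1,x_2)\colon X_k\to\Spec(P)$. The fiber over the origin is empty. All other geometric fibers are nonempty of dimension one. Indeed, if $x_1x_2\neq 0$, the fiber is a plane curve $x_3y_3=\text{const}$. If $x_1=0$ and $x_2\neq 0$, it is given by $x_3^a=-x_2^b$, with $y_1$ arbitrary. If $x_2=0$ and $x_1\neq 0$, it is given by $x_3^b=-x_1^a$, with $y_2$ arbitrary.

For flatness, it suffices to show that $\Tor_1^P(P/\pfr,A)=0$ for every prime $\pfr\subset P$. If $\pfr$ is principal, this holds because $A$ is a domain containing $P$. Otherwise $\pfr$ is maximal, and it is generated by a regular sequence $f,g$. We compute $\Tor_1$ with the Koszul complex. Suppose that $f\alpha+g\beta=0$ with $\alpha,\beta\in A$. The rational function $h=\alpha/g=-\beta/f$ is regular outside $\pi^{-1}(\pfr)$, which is empty or has codimension two. Since $X_k$ is normal, we get $h\in A$. Thus $(\alpha,\beta)=h\cdot(g,-f)$, and $\Tor_1^P(P/\pfr,A)=0$.

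It remains to check that $\pfr A\neq A$ for every maximal ideal $\pfr$. For $\pfr=(x_1,x_2)$, this is Corollary \ref{cor-proper}. For the other maximal ideals, it holds because $\pi^{-1}(\pfr)$ is nonempty.
\end{proof}

In particular, $x_1,x_2$ is a regular sequence in $A$. By Proposition \ref{prop-supht}, the ring $A$ is therefore not Noetherian.

\begin{rmk}
The finitely generated $P$-algebra $R_k$ maps to a faithfully flat $P$-algebra. However, it has no $P$-algebra map to the absolute integral closure of $k[[x_1,x_2]]$. Such a map would factor through a finite extension domain of $k[[x_1,x_2]]$, in which $I$ has height two. This applies in particular when $k$ is finite.
\end{rmk}

\subsection{Content and robustness}

The inconsistency of multiplicities used in Proposition \ref{prop-supht} has a quantitative form, which makes sense without any Noetherian hypothesis. Put
\[
c=a(b+1),\qquad \delta=1-\frac{\log(c-1)}{\log c}>0 .
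\]
We prove the following estimate in \S\ref{sec-proof-ql}.

\begin{proposition}\label{prop-ql}
For every $R$-algebra $B$ and every $t\geq 1$, one has
\[
L_{IB}\bigl(B/(x_1^t,x_2^t)\bigr)\leq bc^2\,t^{2-\delta}.
\]
\end{proposition}

\begin{theorem}\label{thm-content}
The regular sequence $x_1,x_2$ of the factorial domain $A$ has content zero. In particular, it is not a Q-sequence.
\end{theorem}

\begin{proof}
The sequence is regular by Proposition \ref{prop-flat}. By Proposition \ref{prop-ql}, the ratio \eqref{eq-ratio} for $t_1=t_2=t$ is at most $bc^2t^{-\delta}$.
\end{proof}

\begin{theorem}\label{thm-robust}
Let $S$ be a Noetherian local ring of dimension $d\geq 2$ containing a field $k$, and let $f_1,\dots,f_d$ be a system of parameters. Every $S$-algebra $C$ has a faithfully flat $C$-algebra $B$ in which $f_1,\dots,f_d$ has content zero. In particular, $S$ has a faithfully flat algebra and a big Cohen--Macaulay algebra which are not robust.
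\end{theorem}

\begin{proof}
View $C$ as a $P$-algebra via $x_1\mapsto f_1$ and $x_2\mapsto f_2$, and set $B=C\otimes_PA$. By Proposition \ref{prop-flat}, $B$ is faithfully flat over $C$. It is also an $R$-algebra, and so is $\overline B=B/(f_3,\dots,f_d)$. Filtering successively by the powers of $f_3,\dots,f_d$, we obtain a filtration of $B/(f_1^t,\dots,f_d^t)$ with $t^{d-2}$ factors, each of which is a quotient of $\overline B/(x_1^t,x_2^t)$. Lemma \ref{lem-ql} and Proposition \ref{prop-ql}, applied to $\overline B$, give
\[
L_{(f_1,\dots,f_d)B}\bigl(B/(f_1^t,\dots,f_d^t)\bigr)\leq bc^2\,t^{d-\delta}.
\]
Hence the content is zero. For the last assertion, take for $C$ either $S$ itself or a big Cohen--Macaulay $S$-algebra. In the second case $B$ is again big Cohen--Macaulay, because faithfully flat maps preserve regular sequences.
\end{proof}

Proposition \ref{prop-ql} holds over $\ZZ$, but we have proved Proposition \ref{prop-flat} only over a field. We do not know whether Theorem \ref{thm-robust} holds in mixed characteristic.

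\section{Proofs}

\subsection{The cone of exponents}\label{sec-proof-cone}

As explained in \S\ref{sec-cone}, it remains to prove Lemma \ref{lem-step}. Let $(\mathbf e_1,\mathbf e_2,\mathbf e_3)$ be the standard basis of $\ZZ^3$, and put $r_i=a\,\mathbf e_{i-1}-b\,\mathbf e_{i+1}$. We first translate regularity along the divisor $x_i=0$ into a statement about supports. The divisibility used below is the usual description of upper bounds (\cite[\S 4]{BFZ}).

\begin{lemma}\label{lem-chord}
Let $f\in A$ and $u\in\Supp(f)$. Assume that $u_i=-m$ with $m>0$. Then there are integers $s,t\geq 0$ with $s+t\geq m$ such that $u-sr_i$ and $u+tr_i$ lie in $\Supp(f)$.
\end{lemma}

\begin{proof}
The function $f$ is regular on $X_{i,k}$. By \eqref{eq-chart}, it is a linear combination of powers of $x_i$ and powers of
\[
y_i=x_i^{-1}x_{i+1}^b\,(1+x^{r_i}),
\]
with coefficients in $k[x_{i-1}^{\pm1},x_{i+1}^{\pm1}]$. Hence the coefficient of $x_i^{-m}$ in $f$ is divisible by $(1+x^{r_i})^m$. Multiplication by $1+x^{r_i}$ respects the decomposition of Laurent polynomials according to the cosets of $\ZZ r_i$. Therefore, the part of $f$ supported on $u+\ZZ r_i$ has the form $x^ug(x^{r_i})$, where $g\in k[z^{\pm1}]$ is divisible by $(1+z)^m$.

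Let $-s$ and $t$ be the lowest and highest exponents of $g$. The constant term of $g$ is nonzero, so $s,t\geq 0$. Since $(1+z)^m$ divides $g$, we have $s+t\geq m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-step}]
Write $m=m(u)$. If $m\leq 0$, then all coordinates of $u$ are nonnegative and $\deg(u)\leq 0$, which forces $u=0$. Hence $m>0$. Choose $i$ with $u_i=-m$, and put $\alpha=u_{i-1}$ and $\beta=u_{i+1}$. By the definition of $m$ and the hypothesis $\deg(u)\leq m$, we have
\begin{equation}\label{eq-ab}
\alpha\geq -m,\qquad \alpha+\beta\leq 2m,\qquad\text{and hence}\qquad \beta\leq 3m .
\end{equation}
Let $s,t$ be as in Lemma \ref{lem-chord}. Note that $\deg(r_i)=a-b>0$. There are two cases.

\medskip
\noindent\emph{Case 1: $sa>m+\alpha$.} Take $v=u-sr_i$. Then $v_{i-1}=\alpha-sa<-m$, so $m(v)>m$. Moreover, $\deg(v)\leq\deg(u)\leq m<m(v)$.

\medskip
\noindent\emph{Case 2: $sa\leq m+\alpha$.} Take $v=u+tr_i$, and put $m'=-v_{i+1}=tb-\beta$, so that $m(v)\geq m'$. We have $t\geq m-s$ and $sb\leq sa\leq m+\alpha$. Using \eqref{eq-ab}, we get
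\begin{equation}\label{eq-growth}
m'\geq bm-(m+\alpha)-\beta\geq (b-3)m .
\end{equation}
Since $b\geq 5$, this shows that $m(v)>m$. Next, \eqref{eq-ab} and \eqref{eq-growth} give
\[
t=\frac{m'+\beta}{b}\leq\frac{m'+3m}{b}\leq\frac{m'}{b}\Bigl(1+\frac{3}{b-3}\Bigr)=\frac{m'}{b-3}.
\]
Therefore
\[
\deg(v)=\deg(u)+t(a-b)\leq m+t(a-b)\leq\frac{1+a-b}{b-3}\,m'\leq m'\leq m(v),
\]
where we used $a\leq 2b-4$.

\medskip
In both cases $v\in\Supp(f)$, and $v\neq0$ because $m(v)>0$.
\end{proof}

This completes the proofs of Theorems \ref{thm-cone} and \ref{thm-main}.

\subsection{The quasilength estimate}\label{sec-proof-ql}

We prove Proposition \ref{prop-ql}. Recall that $J=(x_1,x_2,x_3)\subset R$. For $s,t\geq 1$, put
\[
\lambda(s,t)=L_J\bigl(R/(x_1^s,x_2^t)\bigr).
\]
By Lemma \ref{lem-ql}(3)--(4), it suffices to show that $\lambda(t,t)\leq bc^2t^{2-\delta}$. The function $\lambda$ has the following properties.
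\begin{enumerate}[(a)]
\item $\lambda(1,1)\leq b$. Indeed $x_3^b\in I$, so we may filter $R/I$ by the powers of $x_3$.
\item $\lambda$ is nondecreasing and subadditive in each variable. This follows from Lemma \ref{lem-ql}(1)--(2), applied to the exact sequence
\[
R/(x_1^{s'},x_2^t)\xrightarrow{\ x_1^s\ }R/(x_1^{s+s'},x_2^t)\longrightarrow R/(x_1^s,x_2^t)\longrightarrow 0
\]
and to its analogue for $x_2$.
\item For all $M,N\geq1$, one has $\lambda(aN,M)\leq\lambda\bigl(M,b(M+N)\bigr)$.
\end{enumerate}
To prove (c), we use the relation \eqref{eq-rel} for $i=2$ and the binomial formula:
\[
x_3^{b(M+N)}=(x_2y_2-x_1^a)^{M+N}\in(x_1^{aN},x_2^M).
\]
Thus $R/(x_1^{aN},x_2^M)$ is a quotient of $R/(x_2^M,x_3^{b(M+N)})$. The cyclic shift of indices is an automorphism of $R$ which preserves $J$. Hence the latter module has quasilength $\lambda(M,b(M+N))$, and (c) follows.

Now take $N=(b+1)M$, so that $aN=cM$. By (b) and (c),
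\[
\lambda(cM,cM)\leq c\,\lambda(cM,M)\leq c\,\lambda\bigl(M,b(b+2)M\bigr)\leq c\,b(b+2)\,\lambda(M,M).
\]
Since $a\geq b+1$, we have $b(b+2)=(b+1)^2-1\leq c-1$. Also $c(c-1)=c^{2-\delta}$ by the definition of $\delta$. Starting from (a), we obtain by induction
\[
\lambda(c^n,c^n)\leq b\,c^{n(2-\delta)}\qquad(n\geq0).
\]
For arbitrary $t\geq1$, choose $n$ with $t\leq c^n<ct$. Then $\lambda(t,t)\leq\lambda(c^n,c^n)\leq bc^2t^{2-\delta}$. This proves Proposition \ref{prop-ql}, and with it Theorems \ref{thm-content} and \ref{thm-robust}. \qed

\end{document}
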